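\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{cor}[Proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\Widim}{\mathrm{Widim}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[A short proof of the embedding theorem for real flows]
{A short proof of the Gutman--Jin\\embedding theorem for real flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{37B05; 54H20.}
\keywords{Mean dimension, real flow, solenoid, cross-section, band-limited function}

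\begin{abstract}
Gutman and Jin showed that a real flow which factors onto the universal solenoid and has mean dimension less than $b-a$ embeds in the shift on the continuous functions bounded by $1$ whose Fourier transform is supported in $[a,b]$. We give a short self-contained proof. The embedding is obtained by a single formula from a generic continuous function on a cross-section. The function's values can be recovered because a periodic distribution vanishing on an interval longer than its period is zero. The proof uses no complex analysis, no interpolation and no perturbation of band-limited maps.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Mean dimension, which goes back to Gromov \cite{Grom} and to Lindenstrauss and Weiss \cite{LW}, counts the real parameters that a dynamical system needs per unit of time. One of its main uses is to decide when a $\Z$-action embeds in the shift on $([0,1]^N)^\Z$. For minimal systems, Lindenstrauss \cite{L} found an embedding when the mean dimension is below $N/36$. Gutman and Tsukamoto reached the threshold $N/2$, first for extensions of aperiodic subshifts \cite{GT14} and then, by way of band-limited functions, for minimal systems \cite{GT20}. An example in \cite{LT} shows that this threshold cannot be raised. For later developments see \cite{GQT,Mey,Shi26,GW}.

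The subject of this paper is the analogous theorem for $\R$-actions. A {\bf flow} $(X,\R)$ is a continuous action $(t,x)\mapsto tx$ of $\R$ on a compact metric space $X$. A continuous equivariant map of flows is an {\bf embedding} if it is injective and an {\bf extension} if it is surjective. Gutman and Jin \cite[Theorem 5.1]{GJ} proved that every extension of the solenoid with mean dimension less than $b-a$ embeds in the unit ball of the functions band-limited in $[a,b]$.

We know of two earlier proofs. The original one applies Baire's theorem in a space of equivariant band-limited maps. At each scale a given map has to be perturbed so that it takes prescribed values on a moving lattice, while staying equivariant, band-limited and bounded by $1$. This calls for an interpolation function, which is built from growth estimates for an infinite product, the Phragm\'en--Lindel\"of principle and the Paley--Wiener theorem \cite[Section 6]{GJ}. (Evaluating the product by Euler's formula would shorten the estimates, but would leave the perturbation scheme in place.) The second proof, by Shi \cite{Shi23}, gives the real-valued form of the theorem. It presents the flow as a suspension and strengthens the embedding theorem of \cite{GQT}, relying on the technical core of that paper.

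Our proof rests on the observation that the band-limited function need not take prescribed values anywhere. We first choose an ordinary continuous function $u$ on a cross-section with return time $1/\rho$. At each visit of an orbit to the cross-section we place a point mass weighted by $u$. The Fourier transform of this measure is $\rho$-periodic, so filtering it to a band of length greater than $\rho$ loses nothing. Thus the category argument involves no Fourier analysis, and the Fourier analysis involves no approximation. The interpolation function, the complex analysis behind it and the equivariant perturbation all disappear. Beyond the definitions we need only Baire's theorem, partitions of unity and the basic rules for distributions.

Several ingredients are borrowed. The existence of $u$ is in essence the odometer case of \cite[Theorem 1.5]{GT14}. We prove it in full by the method of that paper, which here comes down to the classical proof of the Menger--N\"obeling theorem \cite[Theorem V.2]{HW}. Storing a factor in a separate band is a device of \cite{GT20}, and \cite{GJ} stores the solenoid there as a series of characters, as we do. Cross-sections were brought to this problem in \cite{Shi23}. The periodicity of the spectrum of a lattice measure is the classical principle behind sampling theory \cite{Sha}. A series like \eqref{eq:section} below, with an interpolating kernel, is used for Borel coding of orbits in \cite[Section 5.1]{Bj}.

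Section \ref{sec:mdim} fixes the definitions. Section \ref{sec:embedding} states the theorem and its corollaries and derives them from a proposition about the cross-section. Section \ref{sec:section} proves that proposition.

\section{Mean dimension and band-limited functions}\label{sec:mdim}
A compact metrizable space $K$ has $\dim K<n$ if every open cover of $K$ has a finite open refinement in which each point lies in at most $n$ sets. Let $(X,d)$ be a compact metric space. A continuous map $p:X\to K$ is a {\bf $(d,\epsilon)$-embedding} if $p(x)=p(y)$ implies $d(x,y)<\epsilon$. The least dimension of a compact metrizable $K$ admitting such a map is denoted by $\Widim_\epsilon(X,d)$. For a flow put $d_R(x,y)=\max_{0\le t\le R}d(tx,ty)$. Its {\bf mean dimension} is
$$\mdim(X,\R)=\lim_{\epsilon\to0}\lim_{R\to\infty}\frac{\Widim_\epsilon(X,d_R)}{R}.$$
The inner limit can only grow as $\epsilon$ decreases, so it never exceeds $\mdim(X,\R)$.

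We use the Fourier transform $\F(f)(\xi)=\int e^{-2\pi it\xi}f(t)\,dt$, extended to a bijection of the tempered distributions (see \cite{Str}). Multiplying by $e^{2\pi iqt}$ translates the transform by $q$, and $\F(e^{2\pi iqt})$ is the point mass $\delta_q$. If $\varphi$ is a Schwartz function and $\mu$ is tempered, then $\F(\varphi*\mu)=\F(\varphi)\F(\mu)$.

Write $V[a,b]$ for the bounded continuous functions $f:\R\to\CC$ with $\supp\,\F(f)\subset[a,b]$, and $V^\R[-r,r]$ for the real-valued members of $V[-r,r]$. These spaces carry the topology of locally uniform convergence, and $\R$ acts on them by the shifts $f\mapsto f(\cdot+s)$. The symbol $B_1(\cdot)$ denotes the subset where $\|f\|_\infty\le1$.

\section{The embedding theorem}\label{sec:embedding}
The {\bf solenoid} is the space
$$S=\Big\{(x_n)_n\in\prod_{n\ge1}\R/n!\Z:\ x_{n+1}\equiv x_n\ (\mathrm{mod}\ n!)\text{ for all }n\Big\},$$
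on which $t\in\R$ acts by adding $t$ to every coordinate.

\begin{Theorem}[Gutman--Jin {\cite[Theorem 5.1]{GJ}}]\label{thm:main}
Suppose that $\Phi:(X,\R)\to(S,\R)$ is an extension and that $a<b$ satisfy $\mdim(X,\R)<b-a$. Then $(X,\R)$ embeds in $(B_1(V[a,b]),\R)$.
\end{Theorem}

The other forms of the result in \cite{GJ} follow as they do there.

\begin{cor}\label{cor:real}
An extension of $(S,\R)$ of mean dimension less than $r$ embeds in $(B_1(V^\R[-r,r]),\R)$.
\end{cor}
\begin{proof}
Embed it in $B_1(V[a,r])$ for a small $a>0$ and compose with $f\mapsto(f+\overline f)/2$. This map is injective, since $\F(\overline f)$ is supported in $[-r,-a]$, which misses $[a,r]$.
\end{proof}

\begin{cor}
Every flow $(X,\R)$ has an extension of the same mean dimension which embeds in $B_1(V[a,b])$ whenever $\mdim(X,\R)<b-a$, and in $B_1(V^\R[-r,r])$ whenever $\mdim(X,\R)<r$.
\end{cor}
\begin{proof}
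Take $X\times S$ with the diagonal action and the maximum metric $d'$. Then
$$\Widim_\epsilon(X,d_R)\le\Widim_\epsilon(X\times S,d'_R)\le\Widim_\epsilon(X,d_R)+1.$$
For the first inequality restrict to a slice $X\times\{s\}$. For the second pass from $p:X\to K$ to $p\times\mathrm{id}_S$, and use $\dim(K\times S)\le\dim K+\dim S=\dim K+1$. So the mean dimensions agree, and Theorem \ref{thm:main} and Corollary \ref{cor:real} apply to $X\times S$.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{thm:main}. For $q\in\Q$ define a continuous function on $X$ by $\chi_q(x)=e^{2\pi iq\Phi(x)_n}$, where $n$ is any index with $qn!\in\Z$. Then
$$\chi_{q+q'}=\chi_q\chi_{q'},\qquad\chi_q(tx)=e^{2\pi iqt}\chi_q(x),$$
and $\Phi(x)=\Phi(y)$ exactly when $\chi_q(x)=\chi_q(y)$ for all $q\in\Q$. Fix a rational $\rho$ with $\mdim(X,\R)<\rho<b-a$, and consider the compact {\bf cross-section}
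$$Z=\{x\in X:\chi_\rho(x)=1\}.$$
For every $x\in X$, the times $s$ with $sx\in Z$ form a coset of $\rho^{-1}\Z$. Let $T:Z\to Z$ be the time-$1/\rho$ map. The bound on the mean dimension is used only in the next statement, which is proved in Section \ref{sec:section}.

\begin{Proposition}\label{prop:key}
For a dense set of functions $u$ in the Banach space $C(Z,\CC)$ the following holds: if $x,y\in Z$ satisfy
\begin{equation}\label{eq:same}
\Phi(x)=\Phi(y)\quad\text{and}\quad u(T^kx)=u(T^ky)\ \text{ for all }k\in\Z,
\end{equation}
then $x=y$.
\end{Proposition}

Fix $c$ with $a+\rho<c<b$. Let $\psi$ be any smooth function which is positive on $(a,c)$ and zero elsewhere, and put $\varphi=\F^{-1}(\psi)$. As $\varphi$ is a Schwartz function, $M=\sup_t\sum_{k\in\Z}|\varphi(t-k/\rho)|$ is finite.

\begin{Lemma}\label{lem:filter}
The linear map $(\lambda_k)_k\mapsto\sum_k\lambda_k\varphi(\cdot-k/\rho)$ sends $\ell^\infty(\Z)$ injectively into $V[a,c]$.
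\end{Lemma}
\begin{proof}
The sum is bounded and continuous. It equals $\varphi*\mu$ for $\mu=\sum_k\lambda_k\delta_{k/\rho}$, so its transform $\psi\F(\mu)$ is supported in $[a,c]$. If the sum is zero, then $\F(\mu)$ vanishes on $(a,c)$. But $\F(\mu)$ is $\rho$-periodic, because $e^{2\pi i\rho t}\mu=\mu$, and the translates of $(a,c)$ by $\rho\Z$ form an open cover of $\R$. Hence $\F(\mu)=0$, and all $\lambda_k$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:key}]
Take $u$ from Proposition \ref{prop:key}, and list the rationals in $(c,b)$ without repetition as $q_1,q_2,\dots$. Define $g=f_u+h$ by
$$f_u(x)(t)=\sum_{s:\,sx\in Z}u(sx)\varphi(t-s),\qquad h(x)(t)=\sum_{j\ge1}2^{-j}\chi_{q_j}(tx).$$
We show that a constant multiple of $g$ is the required embedding.

The formulas give $f_u(rx)(t)=f_u(x)(t+r)$ and $h(rx)(t)=h(x)(t+r)$, so both maps are equivariant. For $z\in Z$ we have
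\begin{equation}\label{eq:section}
f_u(z)(t)=\sum_{k\in\Z}u(T^kz)\varphi(t-k/\rho).
\end{equation}
Every $f_u(x)$ is a shift of such a function, so it lies in $V[a,c]$ and is bounded by $M\|u\|_\infty$. The series \eqref{eq:section} converges uniformly for $z\in Z$ and $t$ in a bounded set. Therefore $f_u(rz)=f_u(z)(\cdot+r)$ depends continuously on $(r,z)\in[0,1/\rho]\times Z$. The map $(r,z)\mapsto rz$ from this compact space onto $X$ is a quotient map, so $f_u$ is continuous. By uniform convergence $h$ is continuous too, with $\|h(x)\|_\infty\le1$ and
\begin{equation}\label{eq:atoms}
\F(h(x))=\sum_{j\ge1}2^{-j}\chi_{q_j}(x)\,\delta_{q_j}.
\end{equation}
Thus $g/(M\|u\|_\infty+1)$ is a continuous equivariant map $X\to B_1(V[a,b])$.

Suppose that $g(x)=g(y)$. On $(c,b)$ the transform of $g(x)$ is the finite measure \eqref{eq:atoms}. Comparing atoms gives $\chi_q(x)=\chi_q(y)$ for all rational $q\in(c,b)$. These numbers generate the group $\Q$, so $\Phi(x)=\Phi(y)$. In particular $x$ and $y$ visit $Z$ at the same times, and after moving both by one such time we may assume $x,y\in Z$. Since $h(x)=h(y)$, we have $f_u(x)=f_u(y)$. By \eqref{eq:section} and Lemma \ref{lem:filter}, $u(T^kx)=u(T^ky)$ for all $k$. Proposition \ref{prop:key} now gives $x=y$.
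\end{proof}

\section{Separating points on the cross-section}\label{sec:section}
\begin{proof}[Proof of Proposition \ref{prop:key}]
For $\epsilon>0$ let $\mathcal G_\epsilon$ be the set of $u\in C(Z,\CC)$ for which \eqref{eq:same} implies $d(x,y)<\epsilon$. Its complement is closed. Indeed, if $u_m\to u$ and $(x_m,y_m)$ satisfies \eqref{eq:same} for $u_m$ with $d(x_m,y_m)\ge\epsilon$, then any limit point $(x,y)$ of these pairs satisfies \eqref{eq:same} for $u$ with $d(x,y)\ge\epsilon$. By Baire's theorem, applied to $\bigcap_m\mathcal G_{1/m}$, it is enough to show that $\mathcal G_\epsilon$ is dense.

Let $u_0\in C(Z,\CC)$ and $\delta>0$. Choose $\eta\in(0,\epsilon)$ such that $d(x,y)<\eta$ implies $|u_0(x)-u_0(y)|<\delta$. As $\mdim(X,\R)<\rho$, there are an integer $n\ge1$ and a $(d_{n/\rho},\eta)$-embedding $p:X\to K$ with $\dim K<n$. On $Z$ the function $\chi_{\rho/n}$ takes values in the $n$th roots of unity, and $T$ multiplies it by $e^{2\pi i/n}$. So $B=\{z\in Z:\chi_{\rho/n}(z)=1\}$ is the base of a partition into clopen levels
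$$Z=B\sqcup TB\sqcup\dots\sqcup T^{n-1}B,$$
and $\Phi(x)$ determines the level of $x$.

By compactness, each point of $K$ has an open neighborhood whose preimage under $p$ has $d_{n/\rho}$-diameter less than $\eta$. Refine this cover using $\dim K<n$ and pull it back to $B$. We get a finite cover of $B$ by nonempty open sets $U_j$ of $d_{n/\rho}$-diameter less than $\eta$, with each point in at most $n$ of them. Take a subordinate partition of unity $(\alpha_j)$ and points $z_j\in U_j$.

Choose vectors $v_j\in\CC^n=\R^{2n}$ with
$$\big\|v_j-\big(u_0(z_j),u_0(Tz_j),\dots,u_0(T^{n-1}z_j)\big)\big\|_\infty<\delta$$
so that any $2n$ or fewer of them are linearly independent over $\R$. This can be done one vector at a time, since each has to avoid only finitely many proper real subspaces. Define $u\in C(Z,\CC)$ by
$$\big(u(z),u(Tz),\dots,u(T^{n-1}z)\big)=\sum_j\alpha_j(z)v_j\qquad(z\in B).$$
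If $\alpha_j(z)>0$, then $d(T^kz,T^kz_j)<\eta$ for $0\le k<n$. Hence $\|u-u_0\|_\infty<2\delta$.

Let $x,y\in Z$ satisfy \eqref{eq:same}. They lie on the same level, say $x=T^lz$ and $y=T^lz'$ with $z,z'\in B$ and $0\le l<n$, and
$$\sum_j\big(\alpha_j(z)-\alpha_j(z')\big)v_j=0.$$
At most $2n$ of these real coefficients are nonzero, so all of them vanish. Therefore $z$ and $z'$ lie in a common $U_j$, and $d(x,y)\le d_{n/\rho}(z,z')<\epsilon$. Thus $u\in\mathcal G_\epsilon$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\begin{remark}
The proof in \cite{GJ} passes through a generic statement \cite[Theorem 5.4]{GJ}: among the continuous equivariant maps $F:X\to B_1(V[a,b])$, with the topology of uniform convergence on $X$, those for which $(F,\Phi)$ is injective form a dense $G_\delta$ set. We did not need this, but it follows from a particular choice of $\psi$.

The set is $G_\delta$ because, by compactness, it is an open condition on $F$ that $(F,\Phi)$ be a $(d,\epsilon)$-embedding. For density, divide $\psi$ by the positive smooth periodic function $\rho\sum_m\psi(\cdot+m\rho)$. Then $\varphi(k/\rho)=\rho^{-1}\int_0^\rho e^{2\pi ik\xi/\rho}\,d\xi$, which is $1$ for $k=0$ and $0$ for every other integer $k$. So $f_v(z)(0)=v(z)$ for all $v\in C(Z,\CC)$ and $z\in Z$. Given $F$ and $0<\delta<1$, put $u_0(z)=(1-\delta)F(z)(0)$, and take $u$ from Proposition \ref{prop:key} with $M\|u-u_0\|_\infty<\delta$. The map $G=(1-\delta)F+f_{u-u_0}$ has values in $B_1(V[a,b])$, and $\|G(x)-F(x)\|_\infty\le2\delta$ for all $x$. Moreover $G(z)(k/\rho)=u(T^kz)$ for $z\in Z$ and $k\in\Z$. Two points with the same image under $(G,\Phi)$ can be moved together into $Z$, where they satisfy \eqref{eq:same}, so they are equal.
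\end{remark}

\end{document}
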